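\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\renewcommand{\labelenumi}{\roman{enumi})}
\newcommand{\lm}{\longrightarrow}
\newcommand{\ox}{\mathcal{O}_X}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\shom}{\mathcal{H}\mathit{om}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\begin{center}
\LARGE \textbf{2-hereditary tilting bundles, determinants and the almost Fano condition}
\end{center}
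\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Chan proved that if a weighted projective surface $(X,\Delta)$ carries a 2-hereditary tilting bundle, then $-(K_X+\Delta)$ is nef with non-negative square, and that for $\Delta=0$ the surface is almost Fano or one of certain nine point blowups of the plane. We give a short proof which takes determinants of twists of the tilting bundle and uses no birational geometry. It shows more, namely that $(X,\Delta)$ is always almost Fano. In the absence of weights, this stronger conclusion is due to Tomonaga.
\end{abstract}

The ground field $k$ is algebraically closed and has characteristic zero.

\section{Introduction}

A tilting bundle $\calt$ turns sheaves into complexes of modules over the finite dimensional algebra $\Lambda=\End\calt$, so homological conditions on $\Lambda$ ought to be visible in the geometry. For the weighted projective lines of Geigle and Lenzing \cite{GL}, one can arrange for $\Lambda$ to be hereditary exactly when the anti-canonical class is ample. For surfaces, Chan \cite{Ch} considered tilting bundles for which $\Lambda$ is 2-hereditary in the sense of \cite{HIO}, and so has global dimension at most two. Such bundles are also called {\em 2-hereditary}. He proposed the following, where {\em almost Fano} means that $-(K_X+\Delta)$ is nef and big.

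\begin{conj}[{\cite[Conjecture~1.1]{Ch}}] \label{cchan}
The weighted projective surfaces $(X,\Delta)$ which admit a 2-hereditary tilting bundle are the almost Fano ones whose weighted curves are all rational.
\end{conj}

His main result towards it is

\begin{thm}[{\cite[Theorem~1.2]{Ch}}] \label{tchan}
If a weighted projective surface $(X,\Delta)$ admits a 2-hereditary tilting bundle, then $-(K_X+\Delta)$ is nef and $(K_X+\Delta)^2\geq 0$. If moreover $\Delta=0$, then $X$ is almost Fano or is obtained from $\mathbb{P}^2$ by blowing up 9 points in almost general position.
\end{thm}

The aim of this note is to give a simple proof of Theorem~\ref{tchan}. We obtain it in the sharper form below, which shows that the nine point blowups never occur.

\begin{thm}[Propositions~\ref{pnef}, \ref{pbig}] \label{tmain}
If a weighted projective surface $(X,\Delta)$ admits a 2-hereditary tilting bundle, then $-(K_X+\Delta)$ is nef and $(K_X+\Delta)^2>0$. That is, $(X,\Delta)$ is almost Fano.
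\end{thm}

Here is the idea. Let $L$ be a suitable positive multiple of $-(K_X+\Delta)$. For $r\geq 0$, the twist $\calt(rL)$ corresponds to a $\Lambda$-module, and we use two trivial facts about modules. Firstly, every module is a quotient of a free one. Hence $\calt(rL)$ is generated by $\calt$, and taking determinants shows that $L$ is nef. Secondly, there are only finitely many dimension vectors of any given total dimension. If $L^2\leq 0$, this forces two of the twists to have the same determinant, so $L$ is torsion, which Serre duality forbids.

In \cite{Ch}, nefness is deduced from the log minimal model program. The second half of Theorem~\ref{tchan} requires in addition the classification of surfaces and a study of line bundles on anti-canonical curves which may be reducible or non-reduced. The later work we know of concerns the case $\Delta=0$. Elagin, Xu and Zhang \cite{EXZ} showed that surfaces with a full cyclic strong exceptional collection of line bundles are almost Fano. Lin and Zhang \cite{LZ} obtain nefness by comparing the volume of $-K_X$ with $K_X^2$, in a situation where $K_X^2>0$ is known beforehand. The closest result is that of Tomonaga \cite{T}, who settled both directions of the conjecture for $\Delta=0$. He proves necessity in every dimension and over any field. To do so, he passes to the total space of the canonical bundle and uses its derived equivalence with the preprojective algebra to show that $-K_X$ is semiample. He then proves a vanishing theorem, and finally bigness. Our proof of Theorem~\ref{tmain} needs none of these tools. It uses the tilting equivalence, Serre duality and Riemann-Roch, and it reads the same with or without weights.

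Sections~\ref{sorders} and \ref{stilt} contain the preliminaries and Section~\ref{sproof} the proof. Section~\ref{sextra} is not needed for Theorem~\ref{tmain}. There we show that the weighted curves are rational, which completes the necessity half of Conjecture~\ref{cchan}, and we extend Theorem~\ref{tmain} to all dimensions. We do not revisit the constructions of tilting bundles in \cite{Ch} and \cite{T}, which concern the other half of the conjecture.

\vspace{2mm}\noindent
\textbf{Notation:} We write $X$ for a smooth projective variety of dimension $n\geq 1$. Modules are left modules, and are coherent or finitely generated as appropriate. Their bounded derived categories are denoted by $D^b(-)$ and their Grothendieck groups by $K_0(-)$. For an integral divisor $D$ on $X$, we put $\calm(D)=\calm\otimes_X\ox(D)$.

\section{Geigle-Lenzing orders} \label{sorders}

This section fixes the setting, which is that of \cite{IL}, \cite{LO} and \cite{Ch}. A reader interested only in the case $\Delta=0$ may skip it and take $A=\ox$, $\omega_A=\omega_X$ and $p=1$ below.

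A {\em weighted projective variety} is a pair $(X,\Delta)$ with $\Delta=\sum_{i=1}^l(1-\frac{1}{p_i})D_i$, where the $p_i\geq 2$ are integers and the $D_i$ are smooth prime divisors with simple normal crossings. Let $T_q(D)\subset M_q(\ox)$ be the algebra of matrices whose entries above the diagonal lie in $\ox(-D)$. Coherent sheaves on $(X,\Delta)$ are by definition modules over the {\em Geigle-Lenzing order}
$$A=T_{p_1}(D_1)\otimes_X\cdots\otimes_X T_{p_l}(D_l).$$
A {\em bundle} is a locally projective $A$-module. Since $A$ is locally free over $\ox$, any bundle is in particular a vector bundle on $X$. The {\em canonical bimodule} is $\omega_A=\shom_X(A,\omega_X)$. We fix a positive common multiple $p$ of the weights $p_i$. The following facts are well known, and we prove them only for completeness.

\begin{prop} \label{pserre}
\begin{enumerate}
\item The bimodule $\omega_A$ is invertible, and its $p$-th tensor power is $\omega_A^p\simeq A\otimes_X\ox(p(K_X+\Delta))$.
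\item For bundles $\calp,\calq$, the sheaf $\shom_A(\calp,\calq)$ is a vector bundle on $X$ and
$$H^j(\shom_A(\calp,\calq))=\Ext^j_A(\calp,\calq)\simeq\Ext_A^{n-j}(\calq,\omega_A\otimes_A\calp)^*.$$
\end{enumerate}
\end{prop}
\begin{proof}
Let $J\subset T_q(D)$ be the ideal of matrices whose diagonal entries also lie in $\ox(-D)$. The trace form identifies the $\ox$-dual of $T_q(D)$ with the bimodule $J(D)$. If $t$ is a local equation of $D$, then $J$ is locally generated on either side by the matrix $e_{21}+\cdots+e_{q,q-1}+te_{1q}$, whose $q$-th power is $t$. Hence $J(D)$ is invertible with $q$-th power $T_q(D)\otimes_X\ox((q-1)D)$. Now $\omega_A$ is the tensor product of $\omega_X$ with the duals of the $T_{p_i}(D_i)$, so i) follows.

As $\calp$ is locally a summand of a free module, the higher Ext sheaves vanish and $\shom_A(\calp,\calq)$ is a vector bundle. By adjunction, $\shom_X(\shom_A(\calp,\calq),\omega_X)\simeq\shom_A(\calq,\omega_A\otimes_A\calp)$, so ii) is Serre duality on $X$.
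\end{proof}

\section{$n$-hereditary tilting bundles} \label{stilt}

We now record what the tilting equivalence says about anti-canonical twists. A bundle $\calt$ is {\em tilting} if it generates $D^b(A)$ and $\Ext^j_A(\calt,\calt)=0$ for $j>0$. Let $\Lambda=\End_A\calt$, acting on the right of $\calt$. The basic theorem of tilting theory (\cite{Ba}, \cite{Bo}, and see \cite{KK} for abelian categories) states that
$$F=\mathbf{R}\!\Hom_A(\calt,-)\colon D^b(A)\lm D^b(\Lambda)$$
is an equivalence with quasi-inverse $\calt\otimes^{\mathbf{L}}_\Lambda-$.

We call $\calt$ {\em $n$-hereditary} if $\Lambda$ is an $n$-hereditary algebra \cite{HIO}. Part of the definition is that $\Lambda$ has global dimension at most $n$, and we need only the following consequence of this. It is often taken as the definition of an $n$-hereditary bundle, as in \cite[Section~4]{Ch}. The argument is standard, and is attributed to Buchweitz and Hille in \cite{T}.

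\begin{lemma} \label{lvanish}
If $\calt$ is an $n$-hereditary tilting bundle, then $\Ext^j_A(\calt,\omega_A^{-i}\otimes_A\calt)=0$ for all $i\geq 0$ and $j\neq 0$.
\end{lemma}
\begin{proof}
By Serre duality, $F(\omega_A\otimes_A\calt)\simeq I[-n]$ for some module $I$. The case $i=0$ is given. If the claim holds for $i$, then $N=F(\omega_A^{-i}\otimes_A\calt)$ is a module, so for $j>0$,
\[
\Ext^j_A(\calt,\omega_A^{-i-1}\otimes_A\calt)=\Ext^j_A(\omega_A\otimes_A\calt,\omega_A^{-i}\otimes_A\calt)=\Ext^{n+j}_\Lambda(I,N)=0. \qedhere
\]
\end{proof}

For the rest of the paper, $\calt$ is an $n$-hereditary tilting bundle on $(X,\Delta)$ and $m>0$ is its rank as a vector bundle on $X$. We put
$$L=-p(K_X+\Delta),\qquad \cale=\shom_A(\calt,\calt).$$
By Proposition~\ref{pserre}, for every $r\in\mathbb{Z}$ we have $\calt(rL)\simeq\omega_A^{-pr}\otimes_A\calt$ and $H^j(\cale(rL))=\Ext^j_A(\calt,\calt(rL))$.

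\begin{lemma} \label{ltwists}
\begin{enumerate}
\item If $r\geq 0$, then $H^j(\cale(rL))=0$ for $j\neq 0$. Thus $F(\calt(rL))$ is the $\Lambda$-module $N_r=H^0(\cale(rL))$.
\item If $r<0$, then $H^j(\cale(rL))=0$ for $j\neq n$.
\item If $r\geq 0$, then $\calt(rL)$ is a quotient of a finite direct sum of copies of $\calt$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part i) is Lemma~\ref{lvanish} with $i=pr$, and ii) is the Serre dual of that lemma with $i=1-pr$. By i) and the tilting equivalence, $\calt(rL)\simeq\calt\otimes^{\mathbf{L}}_\Lambda N_r$. Taking cohomology in degree zero gives $\calt(rL)\simeq\calt\otimes_\Lambda N_r$. To get iii), apply $\calt\otimes_\Lambda-$ to a surjection from a free module onto $N_r$.
\end{proof}

\section{Almost Fano weighted surfaces} \label{sproof}

In this section we prove Theorem~\ref{tmain}. Recall that $L$ is {\em nef} if $L.C\geq 0$ for all irreducible curves $C\subset X$, and that a nef divisor $L$ is big precisely when $L^n>0$ \cite[Proposition~2.61]{KM}. Determinants and global generation always refer to the underlying vector bundles on $X$.

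\begin{prop} \label{pnef}
The divisor $L$ is nef.
\end{prop}
\begin{proof}
Choose a divisor $H$ such that $\calt(H)$ is globally generated. By Lemma~\ref{ltwists}iii), $\calt(H+rL)$ is then globally generated for every $r\geq 0$, and hence so is its determinant. For any irreducible curve $C$ we therefore have
$$0\leq c_1(\calt(H+rL)).C=c_1(\calt(H)).C+rm\,L.C .$$
Letting $r\to\infty$ gives $L.C\geq 0$.
\end{proof}

The counting argument in the next proof is modelled on the classical use of Coxeter orbits of dimension vectors for hereditary algebras, as in \cite{DR}.

\begin{prop} \label{pbig}
If $X$ is a surface, then $L^2>0$.
\end{prop}
\begin{proof}
By Riemann-Roch, there are constants $b,c$ with
$$\chi(\cale(rL))=\tfrac12(\rk\cale)\,L^2\,r^2+br+c .$$
This is non-negative for every $r\in\mathbb{Z}$, since $H^1(\cale(rL))=0$ by Lemma~\ref{ltwists}i) and ii). Suppose that $L^2\leq 0$. Then the polynomial must be constant, so the modules $N_r$ with $r\geq 0$ all have the same dimension.

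Since $\Lambda$ has only finitely many simple modules, there are $0\leq r<s$ such that $N_r$ and $N_s$ have the same composition factors, counted with multiplicity. As $F$ is an equivalence, $\calt(rL)$ and $\calt(sL)$ have the same class in $K_0(A)$, and hence in $K_0(X)$. Their determinants are thus isomorphic, which means that $uL\sim 0$ for $u=m(s-r)>0$. But then $H^0(\cale(-uL))\simeq H^0(\cale)=\Lambda\neq 0$, contrary to Lemma~\ref{ltwists}ii).
\end{proof}

Since $L$ is a positive multiple of $-(K_X+\Delta)$, this proves Theorem~\ref{tmain}, and with it both assertions of Theorem~\ref{tchan}.

\vspace{2mm}\noindent
\textbf{Remark} Nothing so far has used the assumption that $k$ has characteristic zero.

\section{The weighted curves and higher dimensions} \label{sextra}

We finish with two supplements. The first supplies the remaining necessary condition in Conjecture~\ref{cchan}. It applies to the $D_i$ the Grothendieck group argument which Chan \cite[Section~5]{Ch} uses to show that $X$ is rational. The passage from $A$ to $D_i$ is in the spirit of the recollements of \cite{LO}.

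\begin{prop} \label{prational}
If a weighted projective surface has a tilting bundle, then every weighted curve $D_i$ is rational.
\end{prop}
\begin{proof}
Put $D=D_i$, $q=p_i$ and write $A=T_q(D)\otimes_X A'$. Let $e\in A'$ be the tensor product of the top left matrix units of the factors of $A'$, so that $eA'e=\ox$. For an $A$-module $\calm$, multiplication by $e_{21}\otimes e$ gives a map
$$\mu\colon(e_{11}\otimes e)\calm\lm(e_{22}\otimes e)\calm .$$
If $t$ is a local equation of $D$, then composing $\mu$ with $te_{12}\otimes e$ in either order gives multiplication by $t$. Hence $\ker\mu$ and $\coker\mu$ are $\mathcal{O}_D$-modules. By the snake lemma, $[\calm]\mapsto[\ker\mu]-[\coker\mu]$ defines a homomorphism $K_0(A)\lm K_0(D)$.

This homomorphism is onto. Indeed, reducing the top left entry modulo $\ox(-D)$ is an algebra map $T_q(D)\lm\mathcal{O}_D$, so any coherent sheaf $\caln$ on $D$ gives an $A$-module $\caln\otimes_X A'e$. For this module, $\mu$ is the map $\caln\lm 0$.

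The tilting equivalence shows that $K_0(A)$ is finitely generated. Hence so are $K_0(D)$ and its quotient $\Pic D$. The Jacobian of a curve of positive genus has infinitely many torsion points, so $D$ has genus zero.
\end{proof}

The second supplement extends Tomonaga's necessity theorem \cite{T} to weighted varieties. The idea of obtaining semiampleness from nilpotence in a fibre is his. Lemma~\ref{ltwists}iii) lets us carry it out on $X$ itself, without the total space of the canonical bundle.

\begin{thm} \label{thigher}
If an $n$-dimensional weighted projective variety $(X,\Delta)$ has an $n$-hereditary tilting bundle, then $-(K_X+\Delta)$ is semiample and big.
\end{thm}
\begin{proof}
Fix a closed point $x\in X$, let $V=\calt\otimes_X k(x)$ and trivialise $\ox(L)$ near $x$. Each $A$-linear map $\phi\colon\calt\lm\calt(rL)$ then has a value $\phi(x)\in\End_kV$. Let $B$ be the span of these values over all $r>0$. It is closed under multiplication, and $BV=V$ by Lemma~\ref{ltwists}iii), so $B$ is not nilpotent. Finite dimensional nil algebras are nilpotent, so some $\beta\in B$ is not nilpotent. In characteristic zero, some positive power of $\beta$ has non-zero trace. Thus $\tr\phi(x)\neq 0$ for some $\phi$ with $r>0$, and $\tr\phi$ is a section of $\ox(rL)$ which does not vanish at $x$. By quasi-compactness, finitely many such sections have no common zero. Taking suitable powers of them, we find that $M=aL$ is base point free for some $a>0$.

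Suppose that $M^n=0$. Then the image of the morphism defined by $|M|$ has dimension less than $n$, so $n$ general sections of $\ox(M)$ have no common zero. Their Koszul complex, tensored with $\cale$, is an exact sequence
$$0\lm\cale_n\lm\cdots\lm\cale_1\lm\cale\lm 0,\qquad \cale_i=\cale(-iM)^{\oplus\binom{n}{i}} .$$
By Lemma~\ref{ltwists}ii), $H^{i-1}(\cale_i)=0$ for $1\leq i\leq n$. Splitting the sequence into short exact ones now gives $H^0(\cale)=0$, which is absurd. Hence $M^n>0$ and $L$ is big.
\end{proof}

\end{document}
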